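\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\title{Short Proofs for Uniform Annihilators of Local Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Rings in this paper are commutative and noetherian, and $CM$ stands for
Cohen-Macaulay. Our general references are [Ma] and [BH].

A local ring $A$ is equidimensional when $\dim A/P=\dim A$ for each
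minimal prime $P$. A ring $R$ is locally equidimensional when its
localizations at maximal ideals are equidimensional. Let $R^\circ$ be the
set of elements of $R$ lying in no minimal prime. An element
$x\in R^\circ$ is called a \emph{uniform local cohomological annihilator}
of $R$ if
$$x\HH^i_\m(R)=0\quad\text{for all maximal ideals }\m\text{ and all }i<\hgt\m .$$
It is called \emph{strong} if $x\HH^i_\q(R_\q)=0$ for all primes $\q$ and
all $i<\hgt\q$.

The study of such elements began with Roberts [Ro] and Schenzel [Sc], who
worked with dualizing complexes. Hochster and Huneke produced them for
locally equidimensional quotients of Gorenstein rings of finite dimension
[HH1], and for unmixed equidimensional excellent local rings [HH2]. They
are one of the two ingredients in Huneke's approach to uniform Artin-Rees
and Brian\c con-Skoda theorems [Hu]; see [MMRS] for a recent application.

Zhou [Zh1] proved two main theorems about them. The first reduces the
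existence problem to domains [Zh1, Theorem 3.2]; Dibaei and Jafari later
adapted its proof to modules [DJ, Proposition 3.5]. The second gives
existence for locally equidimensional excellent rings of dimension at most
five [Zh1, Theorem 4.6]. The same assertion in every finite dimension
amounts to [Hu, Conjecture 2.13], which was settled by Zhou [Zh2] and by
Kawasaki [Ka2]. Kawasaki deduces it from his finiteness theorem for the
cohomology of Cousin complexes [Ka1].

We give short proofs of both theorems of [Zh1], using only textbook
results. The two proofs are independent of each other. Here is the first
theorem.

\medskip
\noindent{\bf Theorem 3.2.}\ \ {\it For a ring $R$ of finite dimension,
the following are equivalent.

{\rm (i)} There is a uniform local cohomological annihilator of $R$.

{\rm (ii)} The ring $R$ is locally equidimensional, and for every minimal
prime $P$ there is a uniform local cohomological annihilator of $R/P$.}
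\medskip

The proof in [Zh1] first establishes equidimensionality by primary
decomposition. It then runs two different inductions along chains of
short exact sequences, keeping track of exponents at each maximal ideal.
We keep Zhou's ideas of embedding $R/P$ in $R$ and of inducting on the
cohomological degree, but we treat all maximal ideals and all finitely
generated modules at once. One short exact sequence and one induction then
give both implications, and equidimensionality comes out at the end.

In section 4 we prove the second theorem, with no restriction on the
dimension.

\medskip
\noindent{\bf Theorem 4.3.}\ \ {\it Let $R$ be excellent and locally
equidimensional, and let $c\in R$ be such that $R_c$ is $CM$. Then there
is an integer $n$ with $c^n\HH^i_\q(R_\q)=0$ for all primes $\q$ and all
$i<\hgt\q$. In particular, $R$ has a strong uniform local cohomological
annihilator.}
\medskip

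This statement is contained in [Ka2, Theorem 2.4]; our contribution is the
proof. We show that an annihilator at one prime $\p$ spreads to a nonempty
open subset of $V(\p)$, and we finish by noetherian induction. There are no
Cousin complexes and no case distinctions by dimension.

\section{Basic facts}

We collect the standard facts that will be needed. We also use freely that
$\HH^i_\m(M)=\HH^i_\m(M_\m)$ for a maximal ideal $\m$, and that the local
cohomology of an $R/I$-module may be computed over $R$ or over $R/I$.
Local cohomology in negative degrees is zero.

\medskip
\noindent{\bf (2.1)} {\it Let $P$ be a minimal prime of $R$. Then $R/P$
embeds in $R$. Every finitely generated $R$-module has a finite filtration
in which each factor is either isomorphic to $R/P$ or killed by an element
outside $P$.}

Indeed, $P$ is an associated prime, and a factor $R/Q$ of a prime
filtration has $Q=P$ or $Q\not\subseteq P$.

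\medskip
\noindent{\bf (2.2)} {\it If $(A,\n)$ is a local domain of dimension $e$
and $0\ne x\in A$, then $x\HH^e_\n(A)\ne0$.}

Indeed, Grothendieck's theorems give $\HH^e_\n(A)\neq0$ and
$\HH^e_\n(A/xA)=0$, and the latter makes $x$ surjective on $\HH^e_\n(A)$.

\medskip
\noindent{\bf (2.3)} {\it If $R$ is catenary and locally equidimensional,
then $\hgt\q=\hgt\p+\hgt(\q/\p)$ for all primes $\p\subseteq\q$} [Ma, \S31].
In particular, every $R_\q$ is equidimensional.

\medskip
\noindent{\bf (2.4)} {\it Quotients and localizations of excellent rings
are excellent. An excellent ring is universally catenary, its local rings
have $CM$ formal fibres, and its $CM$ locus is open} [EGA, 7.8.3].

The $CM$ locus contains all minimal primes. So, by prime avoidance, an
excellent ring $R$ has an element $c\in R^\circ$ with $R_c$ $CM$.

\section{Equivalent conditions}

In this section $R$ has finite dimension $d$. For an $R$-module $M$ and an
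integer $k$, put
$$T^k(M)=\bigoplus_{\m}\HH_\m^{\hgt\m+k}(M),$$
the sum running over the maximal ideals of $R$. The functors $T^k$ are
$R$-linear, vanish for $k<-d$, and turn short exact sequences into long
exact sequences. A uniform local cohomological annihilator of $R$ is an
element of $R^\circ$ that kills $T^k(R)$ for all $k<0$.

Given a prime $P$, call a module \emph{$P$-negligible} if it is killed by a
single element outside $P$. If $L'\to L\to L''$ is exact and $L'$, $L''$ are
$P$-negligible, then so is $L$.

\begin{lemma}
Let $P$ be a minimal prime of $R$. Then $T^k(R)$ is $P$-negligible for all
$k<0$ if and only if $T^k(R/P)$ is $P$-negligible for all $k<0$.
\end{lemma}

\begin{proof}
The filtration in (2.1) shows, for each $k$:
\begin{quote}
$(*)$\ \ if $T^k(R/P)$ is $P$-negligible, so is $T^k(M)$ for every
finitely generated $M$.
\end{quote}
Taking $M=R$ proves the ``if'' part. For the converse, choose an exact
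sequence $0\to R/P\to R\to N\to0$ and use induction on $k<0$, the case
$k<-d$ being trivial. In the exact sequence
$$T^{k-1}(N)\longrightarrow T^k(R/P)\longrightarrow T^k(R),$$
the left term is $P$-negligible by the induction hypothesis and $(*)$, and
the right term is so by assumption. Hence so is the middle term.
\end{proof}

\begin{theorem}
For a ring $R$ of finite dimension, the following are equivalent.

{\rm (i)} There is a uniform local cohomological annihilator of $R$.

{\rm (ii)} The ring $R$ is locally equidimensional, and for every minimal
prime $P$ there is a uniform local cohomological annihilator of $R/P$.
\end{theorem}

\begin{proof}
By prime avoidance, (i) holds if and only if the ideal
$\bigcap_{-d\le k<0}\Ann T^k(R)$ lies in no minimal prime, that is, if and
only if $T^k(R)$ is $P$-negligible for all $k<0$ and all minimal primes
$P$. By Lemma 3.1, this is equivalent to the existence, for each minimal
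prime $P$, of an element $x\notin P$ such that
$$x\HH^i_\m(R/P)=0\quad\text{for all maximal }\m\supseteq P
\text{ and all }i<\hgt\m. \eqno(3.1)$$
By (2.2), applied to $(R/P)_\m$, condition (3.1) forces
$\hgt(\m/P)=\hgt\m$ for all maximal $\m\supseteq P$. When these equalities
hold, (3.1) says exactly that $x$ gives a uniform local cohomological
annihilator of $R/P$. So (i) is equivalent to (ii).
\end{proof}

\section{Annihilators over excellent rings}

Let $(A,\n)$ be a local ring of dimension $h$. Following Schenzel [Sc], let
$\bb(A)$ be the ideal of all $a\in A$ such that
$$a\bigl((x_1,\dots,x_{j-1}):x_j\bigr)\subseteq(x_1,\dots,x_{j-1})$$
for every system of parameters $x_1,\dots,x_h$ and every $1\le j\le h$. If
$h=0$, then $\bb(A)=A$. For a parameter $y$ of $A$, the definition gives at
once
$$\bb(A)\,(0:_Ay)=0,\qquad \bb(A)\cdot(A/yA)\subseteq\bb(A/yA). \eqno(4.1)$$

We first recall a local result. It is essentially [HH2, Lemma 3.2], and the
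method is that of [Ro] and [Sc]. We include the standard proof for
completeness.

\begin{proposition}
Let $(A,\n)$ be an equidimensional excellent local ring, and let $c\in A$ be
such that $A_c$ is $CM$. Then $\bb(A)$ contains a power of $c$.
\end{proposition}

\begin{proof}
We may assume $h=\dim A>0$. The completion $\hat A$ is equidimensional,
since $A$ is equidimensional and universally catenary [Ma, Theorem 31.7].
The ring $\hat A_c$ is $CM$, since $A_c$ and the formal fibres are. By
Cohen's theorem, $\hat A$ is a quotient of a complete Gorenstein local ring
$S$ of dimension $h$. By equidimensionality, $\hat A_Q$ is a maximal $CM$
module over $S_Q$ for each prime $Q$ of $\hat A$ not containing $c$. Hence
some power $a$ of $c$ kills $\Ext^j_S(\hat A,S)$ for $1\le j\le h$. By local
duality, $a\HH^j_\n(A)=0$ for $j<h$.

Let $\underline x=x_1,\dots,x_h$ be a system of parameters. Its Koszul
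cohomology has finite length, so tensoring the Koszul complex with the
\v Cech complex gives a spectral sequence
$\HH^i(\underline x;\HH^j_\n(A))\Rightarrow\HH^{i+j}(\underline x;A)$.
There are $h$ terms of total degree $h-1$, each killed by $a$. So $a^h$
kills $\HH^{h-1}(\underline x;A)\cong\HH_1(\underline x;A)$, and hence also
its quotient $((x_1,\dots,x_{h-1}):x_h)/(x_1,\dots,x_{h-1})$. Applying this
to the system $x_1,\dots,x_{j-1},x_{j+1}^t,\dots,x_h^t,x_j$, we get
$$a^h\bigl((x_1,\dots,x_{j-1}):x_j\bigr)\subseteq
(x_1,\dots,x_{j-1},x_{j+1}^t,\dots,x_h^t)$$
for all $t\geq1$. Krull's intersection theorem now gives $a^h\in\bb(A)$.
\end{proof}

The next lemma carries this information away from a given prime $\p$. We say
that a statement holds \emph{for general $\q\supseteq\p$} if there is
$s\notin\p$ such that it holds for all primes $\q\supseteq\p$ with
$s\notin\q$. Finitely many such statements hold simultaneously for general
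$\q\supseteq\p$.

\begin{lemma}
Let $R$ be excellent, and let $\p$ be a prime such that $R_\p$ is
equidimensional of dimension $h$. Let $J\subseteq R$ be the inverse image of
$\bb(R_\p)$. Then, for general $\q\supseteq\p$,
$$J^h\,\HH^i_\q(R_\q)=0\quad\text{for all }i<h+\hgt(\q/\p).$$
\end{lemma}

\begin{proof}
We use induction on $h$. If $h=0$, filter $R$ as in (2.1) with $P=\p$. For
general $\q\supseteq\p$, the ring $(R/\p)_\q$ is $CM$ by (2.4), and the
factors other than $R/\p$ vanish at $\q$. Hence $\HH^i_\q(R_\q)=0$ for
$i<\hgt(\q/\p)$.

Let $h>0$. By (2.4) and Proposition 4.1, $\bb(R_\p)$ lies in no minimal prime
of $R_\p$. So we can choose $x\in J\cap\p$ that lies in no minimal prime
contained in $\p$. Put
$$y=x^{h+1},\qquad U=(0:_Ry),\qquad \bar R=R/yR.$$
Then $y$ is a parameter of $R_\p$, and $\bar R_\p$ is equidimensional of
dimension $h-1$ by (2.3). By (4.1), we have $(JU)_\p=0$, and $J$ maps into
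$\bb(\bar R_\p)$. Using the induction hypothesis for $\bar R$, we obtain,
for general $\q\supseteq\p$,
$$JU_\q=0,\qquad J^{h-1}\HH^{i-1}_\q(\bar R_\q)=0\quad\text{for all }
i<h+\hgt(\q/\p). \eqno(4.2)$$

Fix such $\q$ and $i$, and put $H=\HH^i_\q(R_\q)$. The exact sequences
$$0\to U\to R\overset{y}{\to}yR\to0,\qquad 0\to yR\to R\to\bar R\to0$$
factor multiplication by $y$ on $H$ as
$H\overset{\alpha}{\to}\HH^i_\q(yR_\q)\overset{\beta}{\to}H$. Here
$\Ker\alpha$ is a quotient of $\HH^i_\q(U_\q)$, and $\Ker\beta$ is a quotient
of $\HH^{i-1}_\q(\bar R_\q)$. So (4.2) yields
$$J^h\,(0:_Hx^{h+1})=0.$$
Since $x\in J$, it follows that $(0:_Hx^{h+1})=(0:_Hx^h)$. The ascending
chain $(0:_Hx^t)$ is therefore constant for $t\ge h$. Its union is $H$,
because $x\in\q$. Thus $H=(0:_Hx^{h+1})$, and $J^hH=0$.
\end{proof}

\begin{theorem}
Let $R$ be excellent and locally equidimensional, and let $c\in R$ be such
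that $R_c$ is $CM$. Then there is an integer $n$ with
$c^n\HH^i_\q(R_\q)=0$ for all primes $\q$ and all $i<\hgt\q$. In particular,
$R$ has a strong uniform local cohomological annihilator.
\end{theorem}

\begin{proof}
Call a set of primes \emph{good} if one power of $c$ kills $\HH^i_\q(R_\q)$
for all $\q$ in the set and all $i<\hgt\q$. Finite unions of good sets are
good. If $\operatorname{Spec}R$ is not good, choose a minimal closed subset
that is not good. It is irreducible, so it equals $V(\p)$ for a prime $\p$.

By (2.3) and Proposition 4.1, a power of $c$ lies in $\bb(R_\p)$. By
Lemma 4.2 and the height formula in (2.3), there is $s\notin\p$ such that
$V(\p)\setminus V(sR)$ is good. The set $V(\p+sR)$ is good by minimality.
Hence $V(\p)$ is good, a contradiction.

For the last assertion, choose $c\in R^\circ$ as in (2.4).
\end{proof}

We close with a comment on the method of this section.

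\begin{remark}
Two earlier ideas lie behind Lemma 4.2. Choosing each parameter in an
annihilator attached to the preceding quotient is the principle of Cuong's
p-standard systems of parameters [Cu], which also underlie [Ka1]. Passing
from one power of $x$ to all powers through the stabilization of $(0:x^t)$
is in the spirit of Goto's theorem [Go, Theorem 1.1], on which
[Zh1, Section 4] relies.

The proof in [Zh1] stops at dimension five because it must control colon
ideals for all powers of several parameters at many primes simultaneously.
In Lemma 4.2, colon ideals are controlled only in the single local ring
$R_\p$. The exponent $h$ in the conclusion does not depend on which power of
$x$ is factored out, so it suffices to factor out $x^{h+1}$. The open subset
of $V(\p)$ is then shrunk only finitely many times.

Finally, excellence was used only through the three properties listed in
(2.4), for $R$, its quotients and their localizations. Homomorphic images
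of $CM$ rings have these properties too, so the same proof recovers
[Zh1, Corollary 3.3].
\end{remark}

\begin{thebibliography}{MMRS}
\small

\bibitem[BH]{BH} Bruns, W., Herzog, J.: Cohen-Macaulay Rings, revised
edition. {\it Cambridge Univ. Press, Cambridge} (1998).

\bibitem[Cu]{Cu} Cuong, N. T.: p-standard systems of parameters and
p-standard ideals in local rings. {\it Acta Math. Vietnam.} {\bf 20},
145--161 (1995).

\bibitem[DJ]{DJ} Dibaei, M. T., Jafari, R.: Cohen-Macaulay loci of modules.
arXiv:1007.2508.

\bibitem[EGA]{EGA} Grothendieck, A.: \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, seconde partie. {\it Publ. Math. IH\'ES} {\bf 24} (1965).

\bibitem[Go]{Go} Goto, S.: Approximately Cohen-Macaulay rings.
{\it J. Algebra} {\bf 76}, 214--225 (1982).

\bibitem[HH1]{HH1} Hochster, M., Huneke, C.: Tight closure, invariant theory,
and the Brian\c con-Skoda theorem. {\it J. Amer. Math. Soc.} {\bf 3},
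31--116 (1990).

\bibitem[HH2]{HH2} Hochster, M., Huneke, C.: Infinite integral extensions and
big Cohen-Macaulay algebras. {\it Ann. of Math.} {\bf 135}, 53--89 (1992).

\bibitem[Hu]{Hu} Huneke, C.: Uniform bounds in noetherian rings.
{\it Invent. Math.} {\bf 107}, 203--223 (1992).

\bibitem[Ka1]{Ka1} Kawasaki, T.: Finiteness of Cousin cohomologies.
{\it Trans. Amer. Math. Soc.} {\bf 360}, 2709--2739 (2008).

\bibitem[Ka2]{Ka2} Kawasaki, T.: On Faltings' annihilator theorem.
{\it Proc. Amer. Math. Soc.} {\bf 136}, 1205--1211 (2008);
arXiv:math/0610312.

\bibitem[Ma]{Ma} Matsumura, H.: Commutative Ring Theory.
{\it Cambridge Univ. Press, Cambridge} (1986).

\bibitem[MMRS]{MMRS} Ma, L., McDonald, P. M., R.G., R., Schwede, K.: The
Brian\c con-Skoda theorem for pseudo-rational and Du Bois singularities and
uniformity in excellent rings. arXiv:2510.11540.

\bibitem[Ro]{Ro} Roberts, P.: Two applications of dualizing complexes over
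local rings. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 9}, 103--106 (1976).

\bibitem[Sc]{Sc} Schenzel, P.: Dualisierende Komplexe in der lokalen Algebra
und Buchsbaum-Ringe. {\it Lecture Notes in Math.} {\bf 907}, Springer,
Berlin (1982).

\bibitem[Zh1]{Zh1} Zhou, C.: Uniform annihilators of local cohomology.
{\it J. Algebra} {\bf 305}, 585--602 (2006); arXiv:math/0604235.

\bibitem[Zh2]{Zh2} Zhou, C.: Uniform annihilators of local cohomology of
excellent rings. {\it J. Algebra} {\bf 315}, 286--300 (2007).

\end{thebibliography}

\end{document}
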